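# Short Proofs for Staying on Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase and Kiefer classified the complexity of deciding whether the cost accumulated in a Markov chain or Markov decision process (MDP) satisfies a constraint with at least a given probability. The problem is PP-complete for acyclic chains, PosSLP-hard and in PSPACE for general chains, PSPACE-complete for acyclic MDPs, and EXP-complete for general MDPs. We give short proofs of all four results. The main simplification is a direct reduction from PosSLP, which uses one state per instruction and no cycles other than self-loops.

## 1 Introduction

A delivery van leaves the depot with a full battery, and traffic decides how much charge each leg of its tour consumes. If the route is fixed, the dispatcher may ask:

> (I) *Will the battery last with probability at least 0.95?*

If the driver may change the route along the way, the question becomes:

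> (II) *Can the driver make the battery last with probability at least 0.95?*

These are instances of the *cost problem*, for Markov chains and for MDPs respectively. The problem is hard because costs are written in binary, so a small system can have exponentially many relevant cost values. Haase and Kiefer [7] showed that it is

- PP-complete for acyclic chains, and PosSLP-hard and in PSPACE for general chains;
- PSPACE-complete for acyclic MDPs, and EXP-complete for general MDPs.

**Our contribution.** We reprove this classification at full strength, using no lemma from [7].

The longest argument in [7] is the one for PosSLP. It passes from layered circuits to Parikh images of automata, then to chains with vector costs, and then to ordinary chains. It also needs a level-by-level computation of probabilities and a general tail bound. We replace all of this by one explicit chain and one lemma. The chain multiplies out a straight-line program from the last instruction to the first, and its total cost certifies that it has done so correctly.

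For acyclic MDPs, an exact formula for the winning probability replaces the auxiliary MDP and the inclusion–exclusion estimates of [7]. For general MDPs we drop the second phase of the reduction. For acyclic chains, a symmetry gives hardness under many-one reductions, where [7] has Turing reductions. We do not revisit the further results of [7] on quantiles, utilities and the universal problem.

**Related Work.** Laroussinie and Sproston [11] proved NP-hardness, and Haase and Kiefer obtained PP-hardness through the $K$th largest subset problem [8]. Haase, Kiefer and Lohrey [9] later placed the problem for chains in the counting hierarchy, citing [7] for the PosSLP lower bound. A recent preprint [12] puts PosSLP in $\mathrm{BPP}^{\mathrm{PP}}$. Combined with PP-hardness, this yields only a randomised Turing reduction, and by much heavier means.

Several ideas below come from [7]: the source problems of the reductions, storing counts in the digits of a cost, comparing two probabilities by a large shift, and rewarding a scheduler in proportion to its spending. The treatment of the upper bounds for MDPs is also theirs. The elimination of subtraction is standard [4]. Our balance between requests and loops resembles the flow equations for context-free grammars [3]. Saving space by recomputation is classical [2].

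## 2 Preliminaries

**Cost Processes.** A *cost process* has a finite set $Q$ of states, an initial state $q_0$ and a target $t$. Each state $q$ has a finite non-empty set of actions. Each action $a$ specifies a finitely supported distribution $\Delta(q,a)$ on pairs $(q',k)\in Q\times\mathbb N$, consisting of a successor and a cost. Costs and rational probabilities are written in binary. We allow parallel transitions with equal cost, since merging them changes nothing.

A *scheduler* chooses an action from the current state and the cost accumulated so far. As in [7], the only transition of $t$ is a self-loop of cost $0$, and every scheduler must reach $t$ almost surely. We write $K$ for the total cost. A *cost chain* has one action per state. A process is *acyclic* if the loop at $t$ is its only cycle. Throughout, $D$ denotes the product of the denominators of all transition probabilities.

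**The cost problem.** A *cost formula* $\varphi$ is a Boolean combination of *atomic* formulas $x\le B$, with $B\in\mathbb N$ in binary. Given a process, a formula $\varphi$ and a rational $\tau\in[0,1]$, the *cost problem* asks whether some scheduler achieves $\mathcal P(K\models\varphi)\ge\tau$.

If $B$ is the largest constant in $\varphi$, only $\min(K,B+1)$ matters. The *capped* process has state space $Q\times\{0,\dots,B+1\}$ and records the accumulated cost, truncated at $B+1$.

## 3 Cost Chains

### Acyclic Cost Chains

We use two known facts. A language is in PP if and only if it has the form $\{u : f(u)\ge r(u)\}$ with $f\in\#\mathrm P$ and $r$ computable in polynomial time [6, 14]. Counting the solutions $x\in\{0,1\}^n$ of $\sum_i x_ik_i=T$ is #P-complete under parsimonious reductions [5]. Hence it is PP-hard to decide whether such an equation has at least $r$ solutions.

**Theorem 1.** *The cost problem for acyclic cost chains is in PP. It is PP-hard under polynomial-time many-one reductions, even for atomic formulas.*

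*Proof.* A run can be generated from $|Q|$ independent uniform samples from $\{1,\dots,D\}$. The number of sample sequences with $K\models\varphi$ is a #P function, and we compare it with $\lceil\tau D^{|Q|}\rceil$.

For hardness, let $W=\sum_i k_i$. We may assume $T\le W$ and $r\le 2^n$. The chain first pays $T$ or $W-T$, and then pays $0$ or $k_i$ for each $i$, all by fair coins. Let $S$ be the sum paid after the first step. Since $S$ and $W-S$ have the same distribution,
$$\mathcal P(K\le W)=\tfrac12\,\mathcal P(S\le W-T)+\tfrac12\,\mathcal P(S\le T)=\tfrac12\,\mathcal P(S\ge T)+\tfrac12\,\mathcal P(S\le T)=\tfrac12+\tfrac12\,\mathcal P(S=T).$$
Take $\tau=\frac12+r/2^{n+1}$. ∎

### General Cost Chains

PosSLP [1] asks whether an arithmetic circuit with inputs $0,1$ and operations $+,-,\times$ outputs a positive integer.

**Theorem 2.** *The cost problem for cost chains is in PSPACE, and it is PosSLP-hard under logspace many-one reductions.*

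*Proof of the upper bound.* Discard unreachable states. For each $q\ne t$, replace the distribution at $q$ by that of the first transition, on a run from $q$, that has positive cost or enters $t$. This preserves the distribution of $K$. The new probabilities are the entries of $(I-Z)^{-1}R$, where $Z$ holds the zero-cost transitions between non-target states and $R$ holds the other transitions out of these states. The inverse exists because $t$ is reached almost surely, so this step takes polynomial time.

Now every step that does not enter $t$ costs at least $1$. Take the least $r$ with $2^r\ge B+1$. After $2^r$ steps, the capped cost equals $\min(K,B+1)$. Write the transition matrix of the capped chain as $A/D$, with $A$ integral. Then $D^{2^r}\mathcal P(K\models\varphi)$ is the sum of the entries of $A^{2^r}$ in row $(q_0,0)$ and the columns $(q,c)$ with $c\models\varphi$.

We obtain $A^{2^r}$ and $D^{2^r}$ by $r$ squarings. All entries are at most $D^{2^r}$, so all intermediate results have exponential length. Given access to the bits of its input, one squaring needs only polynomial space: each output entry is a sum of shifted input entries, and column-by-column addition stores only indices and a carry bounded by the number of summands. The same holds for the final summation and comparison with $\tau$. Recomputing each intermediate bit on demand gives a recursion of depth $r+O(1)$, with polynomial space per level. ∎

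For the lower bound, we first remove subtraction. Represent each gate as a difference of two positive integers, using $0=1-1$, $1=2-1$, the evident rules for $\pm$, and
$$(\alpha-\beta)(\gamma-\delta)=(\alpha\gamma+\beta\delta)-(\alpha\delta+\beta\gamma).$$
The output $\alpha-\beta$ is positive if and only if $\alpha\ge\beta+1$. So PosSLP reduces in logarithmic space to the following question. Given a program
$$v_0=1,\qquad v_i=v_j+v_k\quad\text{or}\quad v_i=v_j\cdot v_k\qquad(1\le i\le n;\ \ j,k<i)$$
and indices $g,h$, is $v_g\ge v_h$?

**The chain.** Put
$$N=2^n,\qquad b=4N,\qquad L=b^{n+1},\qquad w_0=0,\qquad w_i=b^i\quad(1\le i\le n).$$
The chain visits the states $n,n-1,\dots,0,t$ in this order. State $i$ has the following self-loops, each of probability $1/4$. The last column is only used in the analysis.

| Instruction $i$ | Cost of loop | The loop *requests* |
|---|---|---|
| $v_i=v_j+v_k$ (first loop) | $L+w_i-w_j$ | $j$ |
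| $v_i=v_j+v_k$ (second loop) | $L+w_i-w_k$ | $k$ |
| $v_i=v_j\cdot v_k$ | $L+w_i-w_j-w_k$ | $j$ and $k$ |
| $v_0=1$ | $L$ | nothing |

With the remaining probability, $1/2$ or $3/4$, the chain moves on to the next state at cost $0$. If $j=k$, a sum still has two loops, and the loop of a product requests $j$ twice. Every loop costs between $L$ and $2L$.

Every run that reaches $t$ moves on exactly $n+1$ times, once from each state. So all such runs with $N$ loops before $t$ have the same probability $p$. Since $n+1\le N$,
$$p\ \ge\ 4^{-N}2^{-(n+1)}\ \ge\ 2^{-3N}.$$

**Lemma 3.** *Let $T_g=NL+w_g$ and $H=8N^2L$. Then $\mathcal P(K=T_g)=p\,v_g$ for every $0\le g\le n$, and $\mathcal P(K\ge H)<p$.*

*Proof.* Let each run begin with one extra request for $g$. Suppose the run takes $m$ loops before reaching $t$, of which $m_i$ are at state $i$, and makes $r_i$ requests for $i$. Adding up the costs gives
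$$K-T_g=\sum_{i=1}^n(m_i-r_i)\,b^i+(m-N)\,b^{n+1}.$$
If $K=T_g$, then $m\le N$, because $T_g<(N+1)L$. Every coefficient on the right then has absolute value at most $2N+1<b$. So all of them vanish, since the lowest non-zero one would have to be divisible by $b$. Thus
$$K=T_g\iff m=N\ \text{ and }\ m_i=r_i\ \text{ for } 1\le i\le n.\tag{1}$$

We count these runs. Call a path that has just arrived at state $i$ *good* if $m_l=r_l$ for all $l>i$. Its *weight* is $v_0^{e_0}\cdots v_i^{e_i}$, where $e_j$ is the number of requests for $j$ so far. The empty path is good and has weight $v_g$.

Let $i\ge1$. All requests for $i$ are made before the arrival at $i$. So a good path to $i$ extends to a good path to $i-1$ precisely by taking $e_i$ loops at $i$. This replaces the factor $v_i^{e_i}$ of its weight by one of the $2^{e_i}$ terms of $(v_j+v_k)^{e_i}$, or by $(v_jv_k)^{e_i}$, according to the instruction. In both cases the weights of the extensions add up to the old weight. Hence the good paths to state $0$ have total weight $v_g$. Each has weight $1$, because $v_0=1$, so there are exactly $v_g$ of them.

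The number $e_0+\dots+e_i$ starts at $1$ and at most doubles from one state to the next. A good path to $0$ therefore has at most $1+2+\dots+2^{n-1}<N$ loops. There is exactly one way to complete it to a run with $m=N$, using the loop at $0$. By (1), $\mathcal P(K=T_g)=p\,v_g$.

Finally, $K\ge H$ requires at least $4N^2$ loops, hence at least $4N$ loops at one of the $n+1\le N$ states. Each state loops with probability at most $1/2$, so $\mathcal P(K\ge H)\le N2^{-4N}<2^{-3N}\le p$. ∎

For example, take $v_1=v_0+v_0$ and $v_2=v_1\cdot v_1$. The loop at $2$ costs $L+224$, the two loops at $1$ cost $L+16$ each, and $T_2=4L+256$. A run of cost $T_2$ loops once at $2$, twice at $1$ and once at $0$. There are $4=v_2$ such runs.

*Proof of the lower bound in Theorem 2.* Add a new initial state that moves to state $n$ at cost $0$ or at cost $H$, each with probability $1/2$. Let $K'$ be the total cost of the new chain, and let
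$$\varphi\ :=\ (x=T_g)\ \lor\ (x\ge H\ \land\ x\ne H+T_h).$$
Note that $T_g<H$. By Lemma 3, the first branch satisfies $\varphi$ with probability $p\,v_g+\varepsilon$, where $0\le\varepsilon\le\mathcal P(K\ge H)<p$. The second branch satisfies it with probability $1-p\,v_h$. Therefore
$$\mathcal P(K'\models\varphi)=\tfrac12+\tfrac p2\,\bigl(v_g-v_h+\varepsilon/p\bigr).$$
As $v_g-v_h$ is an integer, this is at least $1/2$ if and only if $v_g\ge v_h$. All costs and constants are signed sums of boundedly many powers of two with exponents $O(n^2)$, so they can be written in logarithmic space. ∎

*Remark.* Visiting each instruction only once also avoids a difficulty in the earlier construction. The automaton of [7, Prop. 5], as defined in the appendix of the arXiv version, shares gadgets between gates. Its Parikh image counts entries and exits without pairing them. Take distinct gates $a=1+1$ and $a'=1+1$, and let $y=a\cdot a'$, $z=a'\cdot a$ and $u=y+z$. In the automaton for $u\cdot u$, one pass through $u$ can enter at $y$ and leave at $z$ while the other does the reverse. Such paths can have the prescribed Parikh image, in addition to the $64$ intended ones. That step thus appears to need a repair. The proof above does not depend on it.

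## 4 Cost Processes

### Acyclic Cost Processes

Given $k_1,\dots,k_n,T\in\mathbb N$ in binary, with $n\ge2$ even, QSubsetSum asks whether
$$\exists x_1\,\forall x_2\cdots\exists x_{n-1}\,\forall x_n\in\{0,1\}:\quad \textstyle\sum_i x_ik_i=T.$$
This problem is PSPACE-complete [15, Lem. 4]. By backward induction, the existential player only needs to know the current index and the sum so far.

**Theorem 4.** *The cost problem for acyclic cost processes is in PSPACE. It is PSPACE-hard, even for atomic formulas.*

*Proof.* Let $V(q,c)$ be the optimal probability from state $q$ with accumulated cost $c$. Then $V(t,c)$ is $1$ if $c\models\varphi$ and $0$ otherwise, and for $q\neq t$,
$$V(q,c)=\max_a\sum_{q',k}\Delta(q,a)(q',k)\,V(q',c+k).$$
The recursion has depth at most $|Q|$, and all values are multiples of $D^{-|Q|}$ in $[0,1]$. So it runs in polynomial space.

For hardness, let $W=\sum_i k_i$, assume $T\le W$, and put $M=2^n(W+1)$. The states are $q_1,\dots,q_{n+1},t$, with $q_1$ initial, and the formula is $x\le W$. In state $q_i$ with $i\le n$, a bit $x_i$ is chosen, by the scheduler if $i$ is odd and by a fair coin if $i$ is even. In the same step, the process moves

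- to $q_{i+1}$ at cost $x_ik_i$, with probability $1/2$;
- to $t$ at cost $0$, with probability $2^{i-1}x_ik_i/M<1/2$;
- to $t$ at cost $W+1$, with the remaining probability.

From $q_{n+1}$ it moves to $t$ at cost $W-T$.

A scheduler is a strategy for the existential player. Fix one, play it against fair coins for all $n$ rounds, and let $S=\sum_i x_ik_i$. The process follows this play and reaches $q_i$ with probability $2^{-(i-1)}$, whatever the bits are. An exit at cost $0$ from $q_1,\dots,q_n$ always stays on budget, and an exit at cost $W+1$ never does. A run through $q_{n+1}$ stays on budget if and only if $S\le T$. Hence
$$\mathcal P(K\le W)=\sum_{i=1}^n\frac{\mathbb E[x_ik_i]}{M}+\frac{\mathcal P(S\le T)}{2^n}=\frac{\mathbb E[f(S)]}{M},\qquad f(s)=\begin{cases}s+W+1&\text{if } s\le T,\\ s&\text{if } s>T.\end{cases}$$
On $\{0,\dots,W\}$, the function $f$ attains its maximum only at $T$. So the scheduler achieves $\tau=f(T)/M$ if and only if $S=T$ for every outcome of the coins, that is, if and only if its strategy wins. ∎

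### General Cost Processes

A *countdown game* consists of a finite directed graph with positive integer edge weights, an initial vertex and a number $T\ge1$, with all numbers in binary. A counter starts at $c=0$. At vertex $s$, Player 1 names a weight $k\le T-c$ of some edge leaving $s$. Player 2 then follows an edge of that weight, and $c$ increases by $k$. Player 1 wins when $c=T$ and loses if she is stuck earlier. Deciding the winner is EXP-complete [10].

**Theorem 5.** *The cost problem is EXP-complete.*

*Proof.* The capped process has exponential size. In a finite MDP, the maximal probability of reaching a set of states is attained by a deterministic memoryless scheduler and is computable in polynomial time by linear programming [13]. Applying this to $\{(t,c):c\models\varphi\}$ gives the upper bound.

For hardness, take a countdown game and delete the edges of weight above $T$. The states are its vertices together with $t$. At a vertex $s$, the action *stop* moves to $t$ at cost $T$. There is also an action $k$ for each weight $k$ of an edge leaving $s$. With probability $1/2$ it moves to $t$ at cost $0$, and otherwise it follows a uniformly chosen edge of weight $k$ at cost $k$. Every scheduler reaches $t$ almost surely. Take
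$$\varphi:=(x<T)\lor(x=2T),\qquad \tau=1.$$

If Player 1 wins, the scheduler follows her strategy and stops when $c=T$. Every run then satisfies $\varphi$.

Conversely, suppose that a scheduler satisfies $\varphi$ almost surely. It never reaches a vertex with $T<c<2T$, since stopping there violates $\varphi$, and any other action violates it with probability at least $1/2$. At a reachable vertex with $c<T$ it cannot stop, since $T\le c+T<2T$. So it names a weight $k$. As $c+k<2T$, we must have $c+k\le T$, and the move is legal in the game. Every reply of Player 2 has positive probability, and $c$ strictly increases. Thus the scheduler reaches $c=T$ against all replies, and Player 1 wins. ∎

## 5 Conclusions and Open Problems

Each of the four lower bounds follows from a single explicit construction. The one for PosSLP shows that the problem is already hard when all cycles are self-loops and all probabilities lie in $\{\frac14,\frac12,\frac34,1\}$.

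The exact complexity for general chains remains between the PP and PosSLP lower bounds and the counting hierarchy [9]. Our reductions for Theorems 2 and 5 use non-atomic formulas, as do the original ones. In particular, they do not settle the question from [7] of whether a single inequality suffices for EXP-hardness.
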